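\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=22mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\NN}{\mathbf N}
\newcommand{\BMO}{\mathrm{BMO}(dw)}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[The best constant in the Poisson representation]
{The best constant in the Poisson representation of Dunkl harmonic functions under a Carleson condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a Dunkl harmonic function in the upper half-space whose vertical derivative satisfies a Carleson condition is, up to a summand independent of the height, the Poisson integral of a function in $\mathrm{BMO}(dw)$. The norm inequality holds with the constant $\sqrt{\log\mathbf N}+C$, where $\mathbf N$ is the homogeneous dimension and $C$ is absolute. This order is optimal. For the full Dunkl gradient in dimension at least two, the best constant is $\sqrt{\frac12\log\mathbf N}$ up to an error bounded in terms of the order of the reflection group. In dimension one it is bounded independently of the multiplicity.
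\end{abstract}

\maketitle

\section{Introduction}

A harmonic function $u$ in the upper half-space is the Poisson integral of a function of bounded mean oscillation precisely when $t|\nabla_{t,x}u|^2\,dx\,dt$ is a Carleson measure. This combines theorems of Fefferman and Stein \cite{FS} and of Fabes, Johnson, and Neri \cite{FJN}. Dziuba\'nski and \L y\.zwa \cite{DL} have recently carried the representation theorem over to the Dunkl Laplacian. In this paper we weaken their hypothesis and determine the best constant in their estimate up to a bounded additive error.

We begin with the notation. Let $R$ be a reduced root system in $\R^N$ with $|\alpha|^2=2$ for all roots. Let $R^+$ be a positive subsystem, $G$ the group generated by the reflections $\sigma_\alpha x=x-\ip\alpha x\alpha$, and $k\ge0$ a $G$-invariant function on $R$. Put
\[
 dw(x)=w(x)\,dx=\prod_{\alpha\in R^+}|\ip\alpha x|^{2k(\alpha)}\,dx,
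 \qquad \NN=N+2\sum_{\alpha\in R^+}k(\alpha).
\]
The Dunkl operators \cite{Dunkl} are
\[
 T_\xi f(x)=\partial_\xi f(x)+\sum_{\alpha\in R^+}k(\alpha)\ip\alpha\xi
 \frac{f(x)-f(\sigma_\alpha x)}{\ip\alpha x}.
\]
We write $\nabla_k=(T_{e_1},\dots,T_{e_N})$, $\Delta_k=\sum_jT_{e_j}^2$, $\mathcal L=\partial_t^2+\Delta_k$, and $P_t=e^{-t\sqrt{-\Delta_k}}$. The symbol $\nabla$ denotes the ordinary gradient in $x$. For a Euclidean ball $B$ of radius $r_B$, let $f_B$ be the mean of $f$ over $B$ with respect to $dw$, and let $\|f\|_B=((|f|^2)_B)^{1/2}$. Then $\|f\|_{\BMO}=\sup_B(|f-f_B|)_B$. For a function $u$ on $\R^{1+N}_+$ we write $u(t)=u(t,\cdot)$ and set
\[
 \|u\|_*^2=\sup_B\int_0^{r_B}t\,\|\partial_tu(t)\|_B^2\,dt,\qquad
 \|u\|_{**}^2=\sup_B\int_0^{r_B}t\bigl(\|\partial_tu(t)\|_B^2+\|\nabla_ku(t)\|_B^2\bigr)dt.
\]

By \cite[Theorem 1.1]{DL}, if $u$ is smooth, $\mathcal Lu=0$, and $\|u\|_{**}<\infty$, then $u=P_tf$ with $\|f\|_{\BMO}\le C(R,k,N)\|u\|_{**}$. The constant is not specified there. Our first result requires only $\|u\|_*<\infty$ and makes the dependence on $R$, $k$, and $N$ explicit.

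\begin{theorem}\label{thm:main}
Let $u\in C^\infty(\R^{1+N}_+;\mathbb C)$ satisfy $\mathcal Lu=0$ and $\|u\|_*<\infty$. Then there are unique functions $f\in\BMO$ and $u_\infty\in C^\infty(\R^N)$, with $\Delta_ku_\infty=0$ and $u_\infty(0)=0$, such that
\[
 u(t,x)=P_tf(x)+u_\infty(x).
\]
If $\|u\|_{**}<\infty$, then $u_\infty=0$. Moreover,
\begin{equation}\label{eq:main}
 \|f\|_{\BMO}\le\bigl(\sqrt{\log\NN}+C\bigr)\|u\|_*,
\end{equation}
where $C$ is an absolute constant.
\end{theorem}

Let $\mathbf C_*$ and $\mathbf C_{**}$ be the least constants such that
\[
 \|f\|_{\BMO}\le\mathbf C_*\|u\|_*,\qquad \|f\|_{\BMO}\le\mathbf C_{**}\|u\|_{**}
\]
whenever $f\in\BMO$ and $u=P_tf$. Thus $\mathbf C_{**}\le\mathbf C_*$, and $\mathbf C_{**}$ is the best constant in the theorem of Dziuba\'nski and \L y\.zwa.

\begin{theorem}\label{thm:sharp}
There are an absolute constant $C$ and constants $C_G$, depending only on the order of $G$, such that the following hold for all $R$ and all $k\geq0$.
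\begin{enumerate}
\item[(a)] For every $N$,
\[
 \sqrt{\tfrac12\log\NN}-C\le\mathbf C_*\le\sqrt{\log\NN}+C.
\]
If $N\ge3$, the same inequalities hold for $\mathbf C_{**}$.
\item[(b)] If $N\ge2$, then
\[
 \Bigl|\mathbf C_{**}-\sqrt{\tfrac12\log\NN}\Bigr|\le C_G.
\]
\item[(c)] If $N=1$, then $\mathbf C_{**}\le C$.
\item[(d)] If $k\equiv0$, then both $\mathbf C_*$ and $\mathbf C_{**}$ differ from $\sqrt{\frac12\log N}$ by at most $C$.
\end{enumerate}
\end{theorem}

All upper bounds are proved for the larger norm $\sup_B\|f-f_B\|_B$. We do not know whether the upper bound in (b) holds with an absolute error. For $N\ge3$ and groups of unbounded order, (a) leaves a factor $\sqrt2$ in the leading term.

Part (d) concerns the classical theorem of \cite{FJN} on Euclidean balls, and we have not found it in the literature. The closest work we know is that of Slavin and Zatitskii \cite[Section 4]{SZ}, who compare BMO on balls with BMO defined by the heat semigroup and obtain bounds of orders $\sqrt N$ and $\log N$. For dimension-free results on semigroup BMO spaces, see also Mei \cite{Mei}. The converse statement, that $\|P_tf\|_{**}<\infty$ for $f\in\BMO$, is due to Dziuba\'nski and Hejna; see \cite[Section 1]{DL}. With it, Theorem \ref{thm:main} describes all smooth solutions with $\|u\|_*<\infty$.

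The proof attaches two heights $t_0\le t_1$ to each ball $B$. On $B$, the boundary function is close to $u(t_0)$, and $u(t_1)$ is close to a constant. The passage from $t_0$ to $t_1$ costs $\sqrt{\log(t_1/t_0)}$. One can always take $t_1/t_0=\NN$, and concentration in the Weyl chambers reduces the ratio to $\sqrt\NN$. The lower bound comes from a function with a logarithmic peak on the unit sphere. We start from the qualitative pointwise estimate of \cite{DL}, but use neither Hardy spaces nor tent spaces.

Section \ref{sec:pre} lists the known results that we need. Section \ref{sec:balls} contains uniform estimates for balls and semigroups, and Section \ref{sec:osc} bounds oscillations by Dunkl derivatives. The boundary function is constructed in Section \ref{sec:harm} and the examples in Section \ref{sec:ex}. The theorems are proved in Section \ref{sec:proofs}.

\section{Preliminaries}\label{sec:pre}

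The letter $C$ and the symbol $\lesssim$ always refer to absolute constants. A constant $C_{R,k}$ may depend on $R$, $k$, and $N$. Such constants are used only in qualitative arguments.

\subsection{The Dunkl Laplacian}
For real smooth $f$ and $g$, put
\[
 \Gamma(f,g)=\tfrac12\bigl(\Delta_k(fg)-f\Delta_kg-g\Delta_kf\bigr)
 =\ip{\nabla f}{\nabla g}+\sum_{\alpha\in R^+}k(\alpha)
 \frac{(f-f\circ\sigma_\alpha)(g-g\circ\sigma_\alpha)}{\ip\alpha x^2}.
\]
If $f$ has compact support, then $\int\Gamma(f,g)\,dw=-\int f\Delta_kg\,dw$. We write
\[
 \mathcal E(f)=\int\Gamma(f,f)\,dw=\|\sqrt{-\Delta_k}f\|_{L^2(dw)}^2.
\]
For every $x_0$ we have $\Delta_k|x-x_0|^2=2\NN$. Also $|\nabla_kf|\le\NN\|\nabla f\|_\infty$, and a $C^1$ function with $\nabla_kf=0$ is constant \cite[Lemma 3.1]{DL}. If $f$ is $G$-invariant, then $\nabla_kf=\nabla f$, and $w\Delta_kf=\operatorname{div}(w\nabla f)$ in each open Weyl chamber.

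\subsection{The heat and Poisson semigroups}
By R\"osler's results \cite{R98,R99}, $H_s=e^{s\Delta_k}$ has the symmetric kernel
\begin{equation}\label{eq:heat}
 h_s(x,y)=c_ks^{-\NN/2}\int e^{-(|x|^2+|y|^2-2\ip\eta y)/4s}\,d\mu_x(\eta),
 \qquad\int h_s(x,y)\,dw(y)=1,
\end{equation}
where $\mu_x$ is a probability measure supported in $\{|\eta|\le|x|\}$. The semigroup commutes with $G$ and acts on polynomials as $\sum_js^j\Delta_k^j/j!$. If $F$ and all its derivatives are bounded, then $H_sF-F=\int_0^sH_\tau\Delta_kF\,d\tau$.

On radial functions $H_s$ is the Bessel semigroup generated by $\partial_\rho^2+(\NN-1)\rho^{-1}\partial_\rho$; see \cite{RV}. For $\NN>2$ its Green kernel with respect to $d\rho$ is $(\NN-2)^{-1}\rho^{\NN-1}\max(\rho,|x|)^{2-\NN}$. Hence, for $F\ge0$,
\begin{equation}\label{eq:green}
 \int_0^\infty H_s\bigl(F(|\cdot|^2)\bigr)(x)\,ds\le\frac1{2(\NN-2)}\int_0^\infty F(z)\,dz .
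\end{equation}

The Poisson kernel is $p_t=\int_0^\infty h_s\,\pi_t(s)\,ds$, with the probability density
\[
 \pi_t(s)=\frac t{2\sqrt\pi}s^{-3/2}e^{-t^2/4s}.
\]
Thus $p_t/t$ decreases to $0$ as $t\to\infty$. A direct calculation, using $\pi_t=2e^{-3t^2/16s}\pi_{t/2}$, gives
\begin{equation}\label{eq:sub}
 \int_0^\infty\pi_t(s)\frac{ds}s=\frac2{t^2},\qquad
 |t\partial_t\pi_t|+|t^2\partial_t^2\pi_t|+ts^{-1/2}\pi_t\lesssim\pi_{t/2}.
\end{equation}
In particular, $Q_t=-t\partial_tP_t$ satisfies $|Q_tF|\lesssim P_{t/2}|F|$.

We use the following consequences of the kernel estimates in \cite[Proposition 5.1]{ADH}; see also \cite[Section 2]{DL}. For each multi-index $\beta$, $|\partial_x^\beta p_t|\le C_{R,k,\beta}t^{-|\beta|}p_t$. For fixed $(t,x)$,
\begin{equation}\label{eq:decay}
 p_t(x,y)\le C_{R,k,t,x}(1+|y|)^{-\NN-1}.
\end{equation}
If $f\in\BMO$, then $P_tf$ converges absolutely, is smooth and $\mathcal L$-harmonic, and tends to $f$ in $L^1_{\rm loc}(dw)$ as $t\to0$.

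\subsection{Harmonic functions}
Let $v$ be smooth with $\mathcal Lv=0$ in $\R^{1+N}_+$. In the proof of \cite[Lemma 4.1]{DL}, the inequality
\begin{equation}\label{eq:submean}
 |v(t,x)|^2\le\frac{C_{R,k}}{t\,w(B(x,t))}\sum_{g\in G}\int_{t/2}^{3t/2}\int_{B(gx,t/2)}|v(s,y)|^2\,dw(y)\,ds
\end{equation}
is derived from the mean-value formula of Gallardo and Rejeb. If $v$ is bounded and continuous up to $t=0$, then $v(t)=P_tv(0)$; see \cite[Theorem 7.3]{ADH} and \cite[Theorem 2.2]{DL}.

\subsection{Log-concavity}
The weight $w$ is log-concave on each open Weyl chamber $\mathcal C$. By Pr\'ekopa's theorem \cite{Pr}, if $0<\theta<1$ and $A,A',E\subset\mathcal C$ are Borel sets, then
\begin{equation}\label{eq:BM}
 (1-\theta)A+\theta A'\subset E\quad\Longrightarrow\quad w(A)^{1-\theta}w(A')^\theta\le w(E).
\end{equation}
Let $\nu$ be a probability measure with a log-concave density, and let $p\ne0$ be a real polynomial of degree at most $d$. Carbery and Wright \cite[Theorem 8]{CW} proved that
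\begin{equation}\label{eq:CW}
 \nu\{|p|\le\eta\|p\|_{L^2(\nu)}\}\le Cd\,\eta^{1/d},\qquad\eta>0.
\end{equation}

\section{Uniform estimates for balls and semigroups}\label{sec:balls}

A \emph{cutoff} for concentric balls $B\subset B'$ is a function $\varphi\in C_c^\infty(B')$ with $0\le\varphi\le1$ and $\varphi=1$ on $B$.

\begin{lemma}\label{lem:cutoff}
Let $B=B(x_0,r)$ and $B'=B(x_0,r')$, where $r<r'$. Then $w(B')\le(r'/r)^\NN w(B)$, and there is a cutoff with
\[
 \mathcal E(\varphi)\le\frac{4\NN}{r'^2-r^2}\,w(B').
\]
In particular, if $r'=(1+1/\NN)r$, then
\begin{equation}\label{eq:standard}
 w(B')+(r/\NN)^2\mathcal E(\varphi)\lesssim w(B).
\end{equation}
\end{lemma}

\begin{proof}
Put $q(x)=|x-x_0|^2$ and $\varphi=\psi(q)$, where $\psi$ is smooth, nonincreasing, and zero for large arguments. Every term in the formula for $-\Gamma(\varphi,q)$ is nonnegative, and the first equals $-4q\psi'(q)$. Moreover,
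\begin{equation}\label{eq:key}
 -\int\Gamma(\varphi,q)\,dw=\int\varphi\,\Delta_kq\,dw=2\NN\int\varphi\,dw.
\end{equation}
Comparing term by term, we get $\Gamma(\varphi,\varphi)\le-\|\psi'\|_\infty\Gamma(\varphi,q)$. We can choose $\psi$ so that $\varphi$ is a cutoff and $\|\psi'\|_\infty\le2/(r'^2-r^2)$. This proves the energy bound.

Next let $J(\lambda)=\int\psi(q/\lambda^2)\,dw$. Apply \eqref{eq:key} to $\psi(\cdot/\lambda^2)$ and drop the reflection terms. This gives $\lambda J'(\lambda)\le\NN J(\lambda)$, so $J(r')\le(r'/r)^\NN J(r)$. It remains to let $\psi$ increase to $\mathbf 1_{(-\infty,1)}$.
\end{proof}

In the next proof Gaussians are written as mixtures of balls, as in \cite[Proposition 4.1]{SZ}.

\begin{lemma}\label{lem:mix}
Let $F\ge0$ be bounded, and suppose that $F_B\le m$ for all balls of radius at least $a$. Then
\[
 P_tF\le m+\frac{a^2}{2t^2}\|F\|_\infty.
\]
\end{lemma}

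\begin{proof}
By \eqref{eq:heat}, $h_s(x,y)\,dw(y)$ is an average over $\eta$ of the probability measures $\gamma_\eta$ proportional to $e^{-|y-\eta|^2/4s}\,dw(y)$. With the probability measure $d\lambda(\rho)=\frac\rho{2s}e^{-\rho^2/4s}\,d\rho$ on $(0,\infty)$, we have
\[
 \int F\,d\gamma_\eta=\frac{\int F_{B(\eta,\rho)}\,w(B(\eta,\rho))\,d\lambda(\rho)}{\int w(B(\eta,\rho))\,d\lambda(\rho)}.
\]
Since $w(B(\eta,\rho))$ increases with $\rho$, the radii $\rho<a$ have total weight at most $\lambda((0,a))\le a^2/4s$ in this average. Hence $H_sF\le m+a^2\|F\|_\infty/4s$. Now integrate against $\pi_t$ and use \eqref{eq:sub}.
\end{proof}

The following is a form of the reverse local Poincar\'e inequality, which is familiar for diffusions of nonnegative curvature \cite[Section 4.7]{BGL}.

\begin{lemma}\label{lem:grad}
For bounded $F$ and $c\in\mathbb C$,
\[
 |\nabla H_sF|^2\le\frac1{2s}H_s(|F-c|^2),\qquad|\nabla P_tF|\le\frac{\|F\|_\infty}t.
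\]
\end{lemma}

\begin{proof}
Let $\xi$ be a unit vector. Interchange $x$ and $y$ in \eqref{eq:heat} and differentiate in $x$. Then $\partial_\xi$ multiplies the integrand by $\ip{\eta-x}\xi/2s$, and $\partial_\xi^2+1/2s$ multiplies it by the square of this factor. By the Cauchy--Schwarz inequality,
\[
 \frac{(\partial_\xi h_s)^2}{h_s}\le\partial_\xi^2h_s+\frac{h_s}{2s}.
\]
The derivatives have Gaussian decay in $y$, locally uniformly in $x$. As $H_s1=1$, their integrals against $dw(y)$ vanish. Therefore
\[
 |\partial_\xi H_sF(x)|^2=\Bigl|\int\partial_\xi h_s(x,y)(F(y)-c)\,dw(y)\Bigr|^2\le\frac1{2s}H_s(|F-c|^2)(x).
\]
Apply this to the real and imaginary parts and maximize over $\xi$ for each. This proves the first inequality. The second follows because $\int(2s)^{-1/2}\pi_t(s)\,ds\le1/t$ by \eqref{eq:sub}.
\end{proof}

\section{Oscillation in terms of Dunkl derivatives}\label{sec:osc}

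Let $\mathcal F$ be the class of $F\in C^1(\R^N)$ with $|\nabla F|\le1$ and $|\nabla_kF|\le1$. In the proofs we may assume that $F$ is real. Neither $w$ nor $T_\xi$ depends on the choice of $R^+$. Given an open chamber $\mathcal C$, we therefore let $R^+$ consist of the roots positive on $\mathcal C$. If $\alpha$ is simple, then $\sigma_\alpha$ permutes $R^+\setminus\{\alpha\}$. For this and other facts about reflection groups we refer to \cite{Hum}.

As in \cite[Lemma 3.1]{DL}, we regard the values of $F$ on an orbit as a vector indexed by $G$.

\begin{lemma}\label{lem:jump}
Let $F\in\mathcal F$ be real, $x\in\mathcal C$, $g\in G$, and let $\alpha$ be a simple root. Then
\[
 |F(gx)-F(g\sigma_\alpha x)|\le3|G|^2\frac{\ip\alpha x}{1+k(\alpha)}.
\]
\end{lemma}

\begin{proof}
The vector $\xi=\frac12\sum_{\beta\in R^+}\beta$ has inner product $1$ with every simple root. Hence $\ip\beta\xi>0$ for $\beta\in R^+$. Also $|\xi|\le|G|$. Write $F_g=F(gx)$. For every $g'\in G$,
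\[
 \sum_{\beta\in R^+}k(\beta)\frac{\ip\beta\xi}{\ip\beta x}(F_{g'}-F_{g'\sigma_\beta})
 =(T_{g'\xi}F-\partial_{g'\xi}F)(g'x)\le2|G|.
\]
We may assume that $F_g>F_{g\sigma_\alpha}$. Sum over $g'\in S=\{g':F_{g'}\ge F_g\}$. The terms with $g'\sigma_\beta\in S$ cancel in pairs, and the others are nonnegative. Keeping only the term with $g'=g$ and $\beta=\alpha$, we obtain
\[
 k(\alpha)(F_g-F_{g\sigma_\alpha})\le2|G|^2\ip\alpha x.
\]
Add to this the Lipschitz bound $F_g-F_{g\sigma_\alpha}\le\sqrt2\ip\alpha x$.
\end{proof}

\begin{proposition}\label{prop:osc}
For every ball $B=B(x_0,r)$ there is $\ell\in(0,r]$ such that
\[
 w\bigl(B(x_0,\sqrt{r^2+\ell^2})\bigr)\le2|G|\,w(B)
 \qquad\text{and}\qquad
 \|F-F_B\|_B\le C_G\,\ell\quad(F\in\mathcal F).
\]
\end{proposition}

\begin{proof}
Choose $\mathcal C$ with $x_0\in\overline{\mathcal C}$, and put
\[
 q_g(x)=|gx-x_0|^2,\qquad\Omega_g=\mathcal C\cap\{q_g<r^2\},\qquad
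 V(\tau)=w(\mathcal C\cap\{q_{\rm id}<\tau\}).
\]
Up to a null set, $B$ is the disjoint union of the sets $g\Omega_g$. For each $g\ne\rm id$ there is a simple root $\alpha$ with $g\alpha\in-R^+$, and then $g\sigma_\alpha$ has smaller length than $g$. For this root,
\begin{equation}\label{eq:descent}
 q_g(x)-q_{g\sigma_\alpha}(x)=-2\ip\alpha x\ip{g\alpha}{x_0}\ge0,\qquad x\in\mathcal C.
\end{equation}
By induction, $q_g\ge q_{\rm id}$ on $\mathcal C$. Hence $V(\tau)\le w(B(x_0,\sqrt\tau))\le|G|V(\tau)$.

Put $V_0=V(r^2)$. If $V(2r^2)\le2V_0$, both assertions hold with $\ell=r$. Otherwise choose $\ell<r$ with $V(r^2+\ell^2)=2V_0$, which gives the first assertion. Since $q_{\rm id}$ is convex, \eqref{eq:BM} shows that $V$ is log-concave. Consequently,
\begin{equation}\label{eq:V}
 V(r^2-a)\le2^{-a/\ell^2}V_0,\qquad a\ge0.
\end{equation}

On $\Omega_{\rm id}$ we use the midpoint argument of Arias-de-Reyna, Ball, and Villa \cite{ABV}. Let $c$ be a median of $F$ on $\Omega_{\rm id}$. If $x,y\in\Omega_{\rm id}$, $F(x)\le c$, and $F(y)>c+a$, then $|x-y|>a$, and so $q_{\rm id}(\frac{x+y}2)<r^2-a^2/4$. By \eqref{eq:BM} and \eqref{eq:V},
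\[
 \tfrac12V_0\,w(\Omega_{\rm id}\cap\{F>c+a\})\le2^{-a^2/2\ell^2}V_0^2.
\]
The same argument applies to $-F$. Integrating in $a$, we get
\begin{equation}\label{eq:base}
 \|F-c\|_{L^2(\Omega_{\rm id},dw)}\lesssim\ell V_0^{1/2}.
\end{equation}

Now let $g\ne\rm id$, and let $\alpha$ be as in \eqref{eq:descent}. Define
\[
 \Phi x=(1-\theta)x+\theta\sigma_\alpha x,\qquad\theta=\frac1{4(1+k(\alpha))}.
\]
Then $\det\Phi=1-2\theta$ and $\ip\alpha{\Phi x}=(1-2\theta)\ip\alpha x$. For $x\in\mathcal C$ and $\beta\in R^+\setminus\{\alpha\}$,
\[
 \ip\beta{\Phi x}\ge\ip\beta x^{1-\theta}\ip{\sigma_\alpha\beta}x^\theta>0.
\]
It follows that $\Phi(\mathcal C)\subset\mathcal C$ and that, for Borel sets $A\subset\mathcal C$,
\[
 w(\Phi(A))\ge(1-2\theta)^{2k(\alpha)+1}w(A)\ge w(A)/e.
\]
If $x\in\Omega_g$, then by \eqref{eq:descent},
\[
 q_{\rm id}(\Phi x)\le q_g(\Phi x)
 =(1-\theta)q_g(x)+\theta q_{g\sigma_\alpha}(x)-2\theta(1-\theta)\ip\alpha x^2
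 <r^2-\theta\ip\alpha x^2.
\]
Hence $w(\{x\in\Omega_g:\ip\alpha x>a\})\le eV(r^2-\theta a^2)$, and \eqref{eq:V} gives
\[
 \int_{\Omega_g}\ip\alpha x^2\,dw(x)\lesssim(1+k(\alpha))\,\ell^2V_0.
\]
Since $\Omega_g\subset\Omega_{g\sigma_\alpha}$, Lemma \ref{lem:jump} yields
\[
 \|F\circ g-c\|_{L^2(\Omega_g,dw)}\le\|F\circ(g\sigma_\alpha)-c\|_{L^2(\Omega_{g\sigma_\alpha},dw)}+C|G|^2\ell V_0^{1/2}.
\]
By \eqref{eq:base} and induction on the length, the left side is at most $C|G|^3\ell V_0^{1/2}$. Sum the squares over $g$ and use $V_0\le w(B)$.
\end{proof}

In dimension one, the same scale serves for the oscillation and for the energy of a cutoff.

\begin{proposition}\label{prop:one}
Let $N=1$. For every $B=B(x_0,r)$ there are $\ell\in(0,r]$ and a cutoff $\varphi$ for $B\subset B'=B(x_0,r+\ell)$ such that
\[
 w(B')+\ell^2\mathcal E(\varphi)\lesssim w(B)
 \qquad\text{and}\qquad\|F-F_B\|_B\lesssim\ell\quad(F\in\mathcal F).
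\]
\end{proposition}

\begin{proof}
Here $\NN=2k+1$, and we may take $w=|x|^{2k}$. By symmetry and scaling, assume that $x_0\ge0$ and $x_0+r=1$. Put $\ell=\min(r,1/\NN)$, so that $r\le\NN\ell$. We have $w\ge1/2$ on $(1-\ell/2,1)$ and $w\le e$ on $B'$. Hence $w(B)\ge\ell/4$ and $w(B')\le w(B)+2e\ell\lesssim w(B)$.

Choose a cutoff with $|\varphi'|\le2/\ell$. The reflection term of $\Gamma(\varphi,\varphi)$ is $k(\varphi(x)-\varphi(-x))^2/2x^2$. It vanishes outside $B'\cup(-B')$, a set of length at most $8r$. For $|x|\ge1/2$ it is at most $2k\le\ell^{-2}$. For $|x|<1/2$ it is at most $8k\ell^{-2}$, and there $w\le4^{-k}$. Thus
\[
 \ell^2\mathcal E(\varphi)\lesssim w(B')+k4^{-k}\NN\ell\lesssim w(B).
\]

The bound for $F$ is clear if $\ell=r$. If $\ell=1/\NN$, Lemma \ref{lem:jump} gives $|F(x)-F(1)|\le1-|x|+C\ell$ on $(-1,1)$. It remains to note that
\[
 \int_{-1}^1(1-|x|)^2|x|^{2k}\,dx=\frac4{\NN(\NN+1)(\NN+2)}\le16\,\ell^2w(B).\qedhere
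\]
\end{proof}

\section{Harmonic estimates and boundary values}\label{sec:harm}

\subsection{Pointwise estimates}

\begin{lemma}\label{lem:point}
Let $v$ be a smooth $\mathcal L$-harmonic function with values in $\mathbb C^m$. Suppose that $\int_0^{r_B}t\|v(t)\|_B^2\,dt\le M^2$ for all balls $B$. Then
\[
 v(t+s)=P_tv(s)\qquad\text{and}\qquad|v(t,x)|\le128M/t.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:submean} and doubling, $K=\sup t|v(t,x)|$ is finite. Thus $v(\cdot+s)$ is bounded, which gives the first assertion.

Fix $t$ and put $a=t/16$. Since $p_\tau/\tau$ decreases, $p_{t-s}\le2p_{t/2}$ for $0<s<a$. Averaging $v(t)=P_{t-s}v(s)$ over $s\in(a/2,a)$, we obtain
\[
 |v(t)|\le2P_{t/2}F,\qquad F=\frac2a\int_{a/2}^a|v(s)|\,ds.
\]
Clearly $F\le2K/a$. By the Cauchy--Schwarz inequality, $F_B\le2M/a$ whenever $r_B\ge a$. Lemma \ref{lem:mix} now gives
\[
 t|v(t)|\le2t\Bigl(\frac{2M}a+\frac{2a^2}{t^2}\cdot\frac{2K}a\Bigr)=64M+\frac K2.
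\]
Taking the supremum, we get $K\le128M$.
\end{proof}

For the rest of this section, $u$ is as in Theorem \ref{thm:main}, $M=\|u\|_*$, and $v=\partial_tu$. Lemmas \ref{lem:point} and \ref{lem:grad}, with $v(t)=P_{t/2}v(t/2)$, give $|\nabla v|\lesssim M/t^2$. Hence
\[
 U(t,x)=u(t,0)-\int_t^\infty\bigl(v(s,x)-v(s,0)\bigr)\,ds
\]
defines a $C^1$ function, and
\begin{equation}\label{eq:U}
 \partial_tU=v,\qquad|\partial_tU|+|\nabla U|\lesssim M/t.
\end{equation}
The function $u_\infty=u-U$ is independent of $t$ and vanishes at the origin.

\begin{lemma}\label{lem:U}
We have $P_tU(s)=U(t+s)$ for $s,t>0$. If $\|u\|_{**}<\infty$, then $U=u$ and $|\nabla_ku|\lesssim\|u\|_{**}/t$.
\end{lemma}

\begin{proof}
As in \cite[Lemma 4.1]{DL}, join $(T,x)$ to $(T,y)$ by two vertical segments and a horizontal one at height $T+|x-y|$. By \eqref{eq:U},
\[
 |U(T,y)-U(T,x)|\lesssim M\log(1+|x-y|/T).
\]
In view of \eqref{eq:decay}, $P_tU(T)$ converges absolutely. Integrating $P_tv(\tau)=v(t+\tau)$ in $\tau$ shows that $P_tU(T)-U(t+T)$ does not depend on $T$. At $x$, its modulus is at most
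\[
 CM\int p_t(x,y)\log(1+|x-y|/T)\,dw(y)+CMt/T,
\]
which tends to $0$ as $T\to\infty$. This proves the first assertion.

If $\|u\|_{**}<\infty$, apply Lemma \ref{lem:point} to the $\mathcal L$-harmonic function $\nabla_ku$. This gives the bound for $\nabla_ku$. Then
\[
 |\nabla_ku_\infty|\le|\nabla_ku(t)|+\NN\|\nabla U(t)\|_\infty\to0\qquad(t\to\infty),
\]
so $u_\infty$ is constant and hence zero.
\end{proof}

\subsection{The boundary function}
The next proof is a localized form of the classical Littlewood--Paley duality argument.

\begin{proposition}\label{prop:trace}
There is $f\in L^2_{\rm loc}(dw)$ such that $U(t)=P_tf$ and the following holds. If $\varphi$ is a cutoff for $B\subset B'$ and $0<t_0\le t_1\le r_B$, then
\begin{equation}\label{eq:trace}
 \|f-U(t_1)\|_B\le M\sqrt{\log(t_1/t_0)}+CM\Bigl(\frac{w(B')+t_0^2\mathcal E(\varphi)}{w(B)}\Bigr)^{1/2}.
\end{equation}
\end{proposition}

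\begin{proof}
Put $W(t)=U(t)-tv(t)$. Differentiating $v(t+s)=P_tv(s)$ in $t$ and then setting $s=t$ gives $Q_tv(t)=-t(\partial_tv)(2t)$. Therefore $\frac d{dt}[W(2t)]=4Q_tv(t)$.

Let $0<a<b\le r_B$, and let $\zeta$ be supported in $B$ with $\|\zeta\|_{L^2(dw)}=1$. Since $\zeta\in L^1(dw)$ and $tv$ is bounded, Fubini's theorem gives
\[
 \int(W(b)-W(a))\zeta\,dw=4\int_{a/2}^{b/2}\int v(t)\,Q_t\zeta\,dw\,dt.
\]
For the integral over $B'$ we use the Cauchy--Schwarz inequality and the spectral bound $\int_0^\infty\|Q_t\zeta\|_{L^2(dw)}^2\,dt/t\le1/4$. Outside $B'$ we use $|v|\lesssim M/t$ and
\[
 \int_{\R^N\setminus B'}|Q_t\zeta|\,dw\lesssim\int_B|\zeta|\,P_{t/2}(1-\varphi)\,dw
 =\int_B|\zeta|(\varphi-P_{t/2}\varphi)\,dw\le\frac t2\,\mathcal E(\varphi)^{1/2}.
\]
The last step follows from the spectral theorem and $1-e^{-\lambda}\le\lambda$. Taking the supremum over $\zeta$, we obtain
\[
 \|W(b)-W(a)\|_{L^2(B,dw)}\lesssim\Bigl(\int_0^b\int_{B'}t|v|^2\,dw\,dt\Bigr)^{1/2}+Mb\,\mathcal E(\varphi)^{1/2}.
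\]
The right side tends to $0$ with $b$. Hence $W(a)$ converges in $L^2_{\rm loc}(dw)$ to some $f$ as $a\to0$, and
\begin{equation}\label{eq:W}
 \|f-W(b)\|_B\lesssim M\Bigl(\frac{w(B')+b^2\mathcal E(\varphi)}{w(B)}\Bigr)^{1/2}.
\end{equation}
We also have $|W-U|\lesssim M$ and
\[
 \|U(t_1)-U(t_0)\|_B\le\int_{t_0}^{t_1}\|v(t)\|_B\,dt\le M\sqrt{\log(t_1/t_0)}.
\]
Together with \eqref{eq:W} for $b=t_0$, this proves \eqref{eq:trace}.

By \eqref{eq:standard} and \eqref{eq:W}, $\|f-W(s)\|_{B(0,2^j)}\lesssim M$ for all $j\ge0$ and $s\le1/\NN$. Thus \eqref{eq:decay} and dominated convergence give
\[
 P_t|f-W(s)|(x)\le C_{R,k,t,x}\sum_{j\ge0}2^{-j}\|f-W(s)\|_{B(0,2^j)}\to0\qquad(s\to0).
\]
On the other hand, $P_tW(s)=U(t+s)-sv(t+s)\to U(t)$ by Lemmas \ref{lem:point} and \ref{lem:U}. Hence $U(t)=P_tf$.
\end{proof}

\section{Functions with a logarithmic peak on the sphere}\label{sec:ex}

In this section $B=B(0,1)$, and $\|\cdot\|$ without a subscript is the norm of $L^2((0,\infty),ds/s)$. For bounded $f$, put
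\[
 \mathcal Sf(x)=\Bigl(\int_0^\infty t\bigl(|\partial_tP_tf(x)|^2+|\nabla P_tf(x)|^2\bigr)dt\Bigr)^{1/2}.
\]
Then $u=P_tf$ satisfies $\|u\|_*\le\sup\mathcal Sf$. If $f$ is $G$-invariant, then also $\|u\|_{**}\le\sup\mathcal Sf$.

\subsection{The square function}

\begin{lemma}\label{lem:square}
Fix $x$, and let $a$ be a Lipschitz function on $[0,\infty)$ with bounded support. Put $D(s)=\bigl(H_s(|f-a(s)|^2)(x)\bigr)^{1/2}$. Then
\[
 \mathcal Sf(x)\le\sqrt2\,\|sa'(s)\|+C\|D\|.
\]
\end{lemma}

\begin{proof}
Let $\Pi b(t)=\int b(s)\pi_t(s)\,ds=\int b(t^2s)\pi_1(s)\,ds$. Minkowski's inequality gives $\|\Pi b\|\le\|b\|/\sqrt2$. Write $P_tf(x)=\Pi a(t)+\Pi b(t)$, where $b(s)=H_sf(x)-a(s)$, so that $|b|\le D$. We have $t\partial_t\Pi a=2\Pi(sa')$. By Lemma \ref{lem:grad} and \eqref{eq:sub},
\[
 |t\partial_t\Pi b(t)|+t|\nabla P_tf(x)|\le\int_0^\infty D(s)\bigl(|t\partial_t\pi_t|+t(2s)^{-1/2}\pi_t\bigr)ds\lesssim\Pi D(t/2).
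\]
Taking norms completes the proof.
\end{proof}

\begin{proposition}\label{prop:peak}
Let $\NN\ge4$, $\delta=1/\NN$, $\delta<\varepsilon\le1$, and $L=\log(\varepsilon/\delta)$. Let $\Theta$ be a continuous function with
\begin{equation}\label{eq:Theta}
 |\Theta|\le1,\qquad H_s(|\Theta-\Theta(x)|^2)(x)\lesssim\NN s/\varepsilon\quad(x\in\R^N,\ s>0).
\end{equation}
Define
\[
 f(x)=\Theta(x)\Lambda(|x|^2-1),\qquad\Lambda(z)=\log^+\frac\varepsilon{|z|+\delta}.
\]
Then $\mathcal Sf\le\sqrt{2L}+C$ everywhere, and $\|f\|_{\BMO}\ge L\,(|\Theta-\Theta_B|)_B-4$.
\end{proposition}

\begin{proof}
We have $0\le L-\Lambda(z)\le|z|/\delta$, and the mean of $1-|x|^2$ over $B$ is $2/(\NN+2)$. Hence $(|f-L\Theta|)_B\le2$, which gives the second assertion.

Fix $x$, put $z=|x|^2-1$, and use the variable $\tau=2\NN s$. Let $\mathbb E_\tau$ denote integration against $h_s(x,y)\,dw(y)$, and let $Z=|y|^2-1$. By \eqref{eq:green},
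\begin{equation}\label{eq:occ}
 \int_0^\infty\mathbb E_\tau F(Z)\,d\tau\le2\int_\R F,\qquad F\ge0.
\end{equation}
We apply Lemma \ref{lem:square} with $a(s)=\Theta(x)\Lambda(|z|+\tau)$. First,
\[
 \|sa'(s)\|^2\le\int_0^{\varepsilon-\delta}\Bigl(\frac\tau{\tau+\delta}\Bigr)^2\frac{d\tau}\tau\le L.
\]
It remains to prove $\|D\|\lesssim1$. We have
\[
 |f(y)-a(s)|\le|\Lambda(Z)-\Lambda(|z|+\tau)|+|\Theta(y)-\Theta(x)|\log^+(\varepsilon/\tau).
\]
By \eqref{eq:Theta}, the second term contributes at most $C\varepsilon^{-1}\int_0^\varepsilon\log^2(\varepsilon/\tau)\,d\tau\lesssim1$ to $\|D\|^2$. For $\tau\ge1$ the first term equals $\Lambda(Z)$, and by \eqref{eq:occ} it contributes at most $C\int_\R\Lambda^2\lesssim1$.

Now let $\tau<1$. Put
\[
 b=|z|+\delta,\qquad X=\frac{|Z|+\delta}{b+\tau},\qquad\eta=\frac{b\tau}{(b+\tau)^2}\le1.
\]
Then the first term is at most $|\log X|$. Applying $H_s$ to $|y|^2$ and $|y|^4$, we find
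\[
 \mathbb E_\tau(Z-z-\tau)^2=8s|x|^2+8\NN s^2=4\delta\tau(1+z)+2\delta\tau^2\le6b\tau.
\]
Since $\bigl||Z|-|z|-\tau\bigr|\le|Z-z-\tau|+2\min(|z|,\tau)$, it follows that $\mathbb E_\tau(X-1)^2\lesssim\eta$. Moreover,
\begin{equation}\label{eq:log}
 \log^2X\lesssim\eta^{-1/2}(X-1)^2+\eta^{3/2}X^{-1/2}\mathbf 1_{\{X<1\}}.
\end{equation}
This is clear for $X\ge1/2$. For $X<1/2$ it follows from
\[
 \log^2X\lesssim X^{-1/8}=(\eta^{-1/2})^{3/4}(\eta^{3/2}X^{-1/2})^{1/4}.
\]

The first summand in \eqref{eq:log} contributes at most $C\int_0^\infty\eta^{1/2}\,d\tau/\tau\lesssim1$. For the second, let $2^jb\le\tau<2^{j+1}b$ with $j\in\mathbb Z$, and put $b_j=(1+2^{j+1})b$. Then
\[
 \eta\lesssim2^{-|j|},\qquad X^{-1/2}\mathbf 1_{\{X<1\}}\le(b_j/|Z|)^{1/2}\mathbf 1_{\{|Z|<b_j\}}.
\]
By \eqref{eq:occ}, this range of $\tau$ contributes at most $C2^{-3|j|/2}b_j/(2^jb)\lesssim2^{-|j|/2}$. Summing over $j$ gives $\|D\|\lesssim1$.
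\end{proof}

\subsection{An invariant oscillating factor}
Let $N\ge2$. Let $d$ be the least degree of a real homogeneous $G$-invariant polynomial that is not constant on the unit sphere. The invariants have $N$ algebraically independent homogeneous generators, and the product of their degrees is $|G|$. So $d$ is at most the second smallest of these degrees. If $G$ acts reducibly, then $d\le2$. For irreducible groups of rank at least $3$, the second smallest degree is at most $12$; see \cite[Chapter 3]{Hum}. Thus
\begin{equation}\label{eq:d}
 d\le|G|,\qquad\text{and}\qquad d\le12\ \text{ if }N\ge3.
\end{equation}
Below, $C_d$ depends only on $d$.

\begin{lemma}\label{lem:Theta}
For $0<\varepsilon\le1$ there is a smooth real $G$-invariant function $\Theta$ satisfying \eqref{eq:Theta} and
\[
 (|\Theta-\Theta_B|)_B\ge1-C_d\,\varepsilon^{1/(2d+1)}.
\]
\end{lemma}

\begin{proof}
Take a polynomial of degree $d$ as above. By minimality, its Dunkl Laplacian is $c|x|^{d-2}$, with $c=0$ if $d$ is odd. Subtracting a multiple of $|x|^d$ and normalizing, we obtain an invariant homogeneous polynomial $Y$ of degree $d$ with $\Delta_kY=0$ and $\|Y\|_B=1$.

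If $p$ is an invariant homogeneous polynomial of degree $n$, the divergence theorem in each chamber gives $(\Delta_kp)_B=n(n+\NN)p_B$. Hence $Y_B=0$ and $(\Delta_k^jY^2)_B\le(2d(2d+\NN))^j$. Since $H_sY=Y$, we obtain, for $\NN s\le1$,
\begin{equation}\label{eq:Y}
 \frac1{w(B)}\int_BH_s(|Y-Y(x)|^2)(x)\,dw(x)=(H_sY^2)_B-1\le C_d\NN s.
\end{equation}

Let $m$ be a median of $Y$ on $B$, and put $\chi=\operatorname{sgn}(Y-m)$. Then $|\chi|=1$ almost everywhere, $\chi_B=0$, and $\|Y-m\|_B\ge1$. By invariance, $Y$ has the same distribution on $B$ as on $B\cap\mathcal C$, where \eqref{eq:CW} applies. If $\chi(y)\ne\chi(x)$, then $|Y(x)-m|\le\eta$ or $|Y(y)-Y(x)|>\eta$. Thus \eqref{eq:CW}, \eqref{eq:Y}, and Chebyshev's inequality give
\[
 (|H_s\chi-\chi|)_B\le C_d\inf_{\eta>0}\bigl(\eta^{1/d}+\NN s\,\eta^{-2}\bigr)\le C_d(\NN s)^{1/(2d+1)}.
\]
The resulting bound is trivially true also for $\NN s>1$.

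Put $t=\sqrt{\varepsilon/\NN}$ and $\Theta=P_t\chi$. Since $1/(2d+1)<1/2$, integration against $\pi_t$ gives $(|\Theta-\chi|)_B\le C_d\varepsilon^{1/(2d+1)}$. This proves the lower bound for the oscillation.

The function $\Theta$ is invariant, $|\Theta|\le1$, and all its derivatives are bounded. Lemma \ref{lem:grad} and \eqref{eq:sub} give $|\nabla\Theta|\le1/t$ and $|\Delta_k\Theta|=|\partial_t^2P_t\chi|\lesssim t^{-2}$. For $c=\Theta(x)$ we therefore have
\[
 \Delta_k(\Theta-c)^2=2(\Theta-c)\Delta_k\Theta+2|\nabla\Theta|^2\le Ct^{-2}.
\]
Hence $H_s((\Theta-c)^2)(x)\lesssim s/t^2$, which is \eqref{eq:Theta}.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $U$, $u_\infty$, and $f$ be as in Section \ref{sec:harm}, so that $u=P_tf+u_\infty$. Fix $B=B(x_0,r)$. Apply \eqref{eq:trace} with the cutoff from \eqref{eq:standard}, $t_0=r/\NN$, and $t_1=r$. By \eqref{eq:U}, $|U(r,x)-U(r,x_0)|\lesssim\|u\|_*$ on $B$. Hence
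\[
 \|f-f_B\|_B\le\|f-U(r,x_0)\|_B\le\bigl(\sqrt{\log\NN}+C\bigr)\|u\|_*,
\]
which proves \eqref{eq:main}. In particular, $P_tf$ is smooth and $\mathcal L$-harmonic, so $u_\infty$ is smooth and $\Delta_ku_\infty=0$. If $\|u\|_{**}<\infty$, then $u_\infty=0$ by Lemma \ref{lem:U}.

For uniqueness, suppose that $F\in\BMO$ and that $P_tF=F_0$ is independent of $t$, with $F_0(0)=0$. Since $p_t/t$ decreases to zero,
\[
 |\nabla F_0(x)|\le C_{R,k}\int t^{-1}p_t(x,y)|F(y)|\,dw(y)\to0\qquad(t\to\infty).
\]
Thus $F_0=0$, and letting $t\to0$ gives $F=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
We begin with the upper bounds. Let $f\in\BMO$ and $u=P_tf$, and assume that the relevant Carleson norm of $u$ is finite. By uniqueness, $U=u$ and $f$ is the function of Proposition \ref{prop:trace}. The upper bound in (a) is \eqref{eq:main}.

For (b), fix $B=B(x_0,r)$ and take $\ell$ from Proposition \ref{prop:osc}. By \eqref{eq:U} and Lemma \ref{lem:U}, the function $F=u(\ell)$ satisfies $|\nabla F|+|\nabla_kF|\lesssim\|u\|_{**}/\ell$. Therefore $\|F-F_B\|_B\le C_G\|u\|_{**}$. For $B'=B(x_0,\sqrt{r^2+\ell^2})$, Lemma \ref{lem:cutoff} provides a cutoff with
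\[
 w(B')+\frac{\ell^2}\NN\,\mathcal E(\varphi)\le5w(B')\le10|G|\,w(B).
\]
Now \eqref{eq:trace}, with $t_0=\ell/\sqrt\NN$ and $t_1=\ell$, gives
\[
 \|f-f_B\|_B\le\|f-F\|_B+\|F-F_B\|_B\le\Bigl(\sqrt{\tfrac12\log\NN}+C_G\Bigr)\|u\|_{**}.
\]
The same argument, with Proposition \ref{prop:one} and $t_0=t_1=\ell$, proves (c). If $k\equiv0$, we may take $R=\{\pm\sqrt2e_1\}$, so that $|G|=2$. Then $\nabla_kF=\nabla F$ is controlled by $\|u\|_*/\ell$ through \eqref{eq:U}. The argument for (b) thus gives the upper bound in (d).

We turn to the lower bounds. Let $N\ge2$. Apply Lemma \ref{lem:Theta} and Proposition \ref{prop:peak} with
\[
 \varepsilon=(\log\NN)^{-2d-1},\qquad L=\log\NN-(2d+1)\log\log\NN.
\]
If $\NN$ is large in terms of $d$, then $L\ge1$. We obtain a bounded $G$-invariant function $f$ with $\|f\|_{\BMO}\ge L-C_d$ and $\|P_tf\|_{**}\le\sqrt{2L}+C$. Consequently,
\[
 \mathbf C_*\ge\mathbf C_{**}\ge\frac{L-C_d}{\sqrt{2L}+C}\ge\sqrt{\tfrac12\log\NN}-C_d'.
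\]
For the remaining values of $\NN$, the final lower bound holds after increasing $C_d'$. By \eqref{eq:d}, $C_d'$ is bounded in terms of $|G|$, and by an absolute constant if $N\ge3$.

It remains to bound $\mathbf C_*$ from below when $N\le2$. We may assume that $\NN\ge4$. Regard $\R^N$ as a subset of $\mathbb C$, and take $\varepsilon=1$ and $\Theta(x)=x/\max(1,|x|)$. This function is $1$-Lipschitz, so \eqref{eq:Theta} follows from $H_s(|\cdot-x|^2)(x)=2\NN s$. On $B=B(0,1)$ we have $\Theta_B=0$, since $w$ is even, and $(|\Theta|)_B=\NN/(\NN+1)$. Proposition \ref{prop:peak} gives
\[
 \mathbf C_*\ge\frac{\log\NN-5}{\sqrt{2\log\NN}+C}\ge\sqrt{\tfrac12\log\NN}-C'.
\]
This completes (a) and (b). The lower bound in (d) follows from (a) for $N\ge3$ and is trivial for $N\le2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADH} J.-Ph. Anker, J. Dziuba\'nski, A. Hejna, \emph{Harmonic functions, conjugate harmonic functions and the Hardy space $H^1$ in the rational Dunkl setting}, J. Fourier Anal. Appl. 25 (2019), 2356--2418.

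\bibitem{ABV} J. Arias-de-Reyna, K. Ball, R. Villa, \emph{Concentration of the distance in finite dimensional normed spaces}, Mathematika 45 (1998), 245--252.

\bibitem{BGL} D. Bakry, I. Gentil, M. Ledoux, \emph{Analysis and Geometry of Markov Diffusion Operators}, Springer, 2014.

\bibitem{CW} A. Carbery, J. Wright, \emph{Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\mathbb R^n$}, Math. Res. Lett. 8 (2001), 233--248.

\bibitem{Dunkl} C. F. Dunkl, \emph{Differential-difference operators associated to reflection groups}, Trans. Amer. Math. Soc. 311 (1989), 167--183.

\bibitem{DL} J. Dziuba\'nski, R. \L y\.zwa, \emph{Poisson representations of Dunkl harmonic functions satisfying a Carleson condition}, arXiv:2610.10956.

\bibitem{FJN} E. B. Fabes, R. L. Johnson, U. Neri, \emph{Spaces of harmonic functions representable by Poisson integrals of functions in BMO and $\mathcal L_{p,\lambda}$}, Indiana Univ. Math. J. 25 (1976), 159--170.

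\bibitem{FS} C. Fefferman, E. M. Stein, \emph{$H^p$ spaces of several variables}, Acta Math. 129 (1972), 137--193.

\bibitem{Hum} J. E. Humphreys, \emph{Reflection Groups and Coxeter Groups}, Cambridge University Press, 1990.

\bibitem{Mei} T. Mei, \emph{Dimension-free $H^1$-BMO duality: an endpoint of Stein's universal Littlewood--Paley theory}, arXiv:1204.5082.

\bibitem{Pr} A. Pr\'ekopa, \emph{On logarithmic concave measures and functions}, Acta Sci. Math. (Szeged) 34 (1973), 335--343.

\bibitem{R98} M. R\"osler, \emph{Generalized Hermite polynomials and the heat equation for Dunkl operators}, Comm. Math. Phys. 192 (1998), 519--542.

\bibitem{R99} M. R\"osler, \emph{Positivity of Dunkl's intertwining operator}, Duke Math. J. 98 (1999), 445--463.

\bibitem{RV} M. R\"osler, M. Voit, \emph{Markov processes related with Dunkl operators}, Adv. in Appl. Math. 21 (1998), 575--643.

\bibitem{SZ} L. Slavin, P. Zatitskii, \emph{Dimension-free estimates for semigroup BMO and $A_p$}, arXiv:1908.02602.

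\end{thebibliography}

\end{document}
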